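\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand*{\phi}{\varphi}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\den}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Short Answer to Wraith's Question\\ on Generic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bezem, Buchholtz and Coquand proved that a sentence can be redundant
  over a coherent theory, in the sense of adding no geometric
  consequences, and still be false in the generic model. We give a
  short constructive proof of this theorem, using the theory
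  $\{\exists x.\top\}$ and the sentence $\exists x.\neg P(x)$.
  Redundancy is read off from a finite term model, and falsity from the
  universal property of the generic model. The same argument works for
  pointed sets, and so also settles the question for algebraic theories.
\end{abstract}

\section{Introduction}

A formula is \emph{positive} if it is obtained from atoms by finite
conjunctions, set-indexed disjunctions and existential quantification.
A \emph{geometric implication} is the universal closure of an
implication between two positive formulas, and it is \emph{coherent} if
all its disjunctions are finite. A theory $T$ with such axioms has a
generic model, of which every model of $T$ in a sheaf topos is an
inverse image.

Following Wraith~\cite[p.~336]{Wraith}, call a sentence $\psi$
\emph{$T$-redundant} if $T+\psi\vdash\phi$ implies $T\vdash\phi$ for
every geometric implication $\phi$. Here provability is intuitionistic,
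and $\phi$ may be infinitary and may contain equality. Wraith observed
that all sentences true in the generic model are $T$-redundant, and
asked whether the converse holds.

Bezem, Buchholtz and Coquand~\cite{BBC} showed constructively that it
does not. They found a consistent coherent theory and a sentence, both
relational and without equality, such that the sentence and its negation
are both redundant, and they determined which of the two the generic
model satisfies. Their proof builds forcing models over syntactic sites,
proves them sound and complete, extends completeness to equality,
identifies one of them with the generic model, and evaluates the
sentence in two of them.

We prove the same theorem, with all these features, for
\begin{equation}\label{eq:example}
  T=\{\exists x.\top\},\qquad \psi=\exists x.\neg P(x),
\end{equation}
where the unary predicate $P$ is the only symbol of the signature. The
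idea takes two sentences. The term model of the antecedent of a
geometric implication satisfies $\psi$ as soon as we add one fresh
variable, and the axiom of $T$ discharges that variable. On the other
hand, the generic model maps to the one-point model in which $P$ is true,
and this leaves no room for a generic element satisfying $\neg P$. We
need no sites, no completeness or conservation theorem, and no
construction of the classifying topos.

Both techniques are familiar, and what we contribute is an example for
which they suffice. The term model is the canonical structure of a
conjunction of atoms, as in Chandra and Merlin~\cite{CM} or in the
forcing conditions of~\cite{BBC}. A fresh variable is used in
\cite[Example~6.3]{BBC} to refute $\forall x.P(x)$. The one-point
argument is a logical form of the fact that the terminal point of a
totally connected topos is dense~\cite[C3.6]{Elephant}; see
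\cite[Example~6.2]{BBC} and \cite[Example~11]{SY} for instances
obtained by other means.

The closest earlier observation we know of is also in
\cite[Example~6.2]{BBC}, where decidability of equality is found to hold
in one forcing model and to be false in another. Transferred to the
empty signature and combined with Theorems~4.3 and~5.11 of that paper,
it would yield another small counterexample, even an algebraic one. This
conclusion is not drawn there. Such a proof would still rest on a
completeness theorem (or on the conservativity of classical logic for
geometric implications) and on a presentation of the classifying topos.

Section~\ref{sec:prelim} fixes the definitions. We prove redundancy in
Section~\ref{sec:redundancy} and falsity in Section~\ref{sec:generic},
which ends with the main theorem. Section~\ref{sec:algebraic} treats
algebraic theories. Except in Remark~\ref{rem:classical}, we use neither
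excluded middle nor choice.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric implications}

We work in single-sorted intuitionistic logic with equality, with
set-indexed disjunctions and conjunctions allowed. Domains may be empty,
so derivability $\vdash_{\vec x}$ records the variables $\vec x$ that are
available. This logic is sound for structures in sets and for Kripke
models, by induction on derivations.

Moving disjunctions and existential quantifiers outwards turns a
positive formula into a disjunction of existentially quantified finite
conjunctions of atoms~\cite[D1.3]{Elephant}. In an antecedent, a
disjunction splits the implication into cases, and an existential
quantifier becomes a universal one in front. Every geometric implication
is therefore equivalent to a set of sentences
\begin{equation}\label{eq:normal}
  \forall\vec x.\,(\phi_0\to\chi),\qquad
  \chi=\bigvee\nolimits_{i\in I}\exists\vec y_i.\,\phi_i,
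\end{equation}
in which $\phi_0$ and the $\phi_i$ are finite conjunctions of atoms. It
suffices to test redundancy on these.

\subsection{Generic models}

By a topos we mean a Grothendieck topos. For a structure $M$ in a topos,
$\den{\theta}_M$ is the subobject defined by the formula $\theta$.

\begin{definition}\label{def:generic}
  A model $G$ of a coherent theory in a topos $\E$ is \emph{generic} if,
  for every topos $\F$, the functor $f\mapsto f^*G$ is an equivalence
  \begin{itemize}
  \item from the category of geometric morphisms $f:\F\to\E$ and natural
    transformations between their inverse image functors,
  \item to the category of models of the theory in $\F$ and
    homomorphisms.
  \end{itemize}
\end{definition}

Every coherent theory has a generic model, unique up to
equivalence~\cite[D3.1]{Elephant}, as Wraith's question presupposes.
Besides the definition we use two elementary facts. First, an inverse
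image functor $f^*$ preserves finite limits and the initial object $0$.
In particular it preserves disjointness of subobjects, and
$f^*\den{\alpha}_M=\den{\alpha}_{f^*M}$ for atoms $\alpha$. Second, an
object of a topos that has a morphism to $0$ is itself initial.

\section{Redundancy}\label{sec:redundancy}

In this section $T$ and $\psi$ are as in~\eqref{eq:example}.

\begin{lemma}\label{lem:redundant}
  Both $\psi$ and $\neg\psi$ are $T$-redundant.
\end{lemma}

\begin{proof}
  Let $\phi$ be of the form~\eqref{eq:normal}. An equation $u=v$ in
  $\phi_0$ can be removed without changing $\phi$ up to equivalence:
  delete it and, if $u$ and $v$ are different variables, substitute $u$
  for $v$ and drop $\forall v$. So we may assume that $\phi_0$ consists
  of atoms $P(x_j)$.

  Take a fresh variable $z$. Let $A$ be the structure whose elements are
  the variables $\vec x,z$, and in which $P(u)$ holds just when it is a
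  conjunct of $\phi_0$. We claim:
  \begin{equation}\label{eq:claim}
    \text{if $\phi$ is true in $A$, then $T\vdash\phi$.}
  \end{equation}
  Indeed, $\phi_0$ holds in $A$ when each variable denotes itself. Hence
  so does $\phi_i[\vec y_i:=\vec u]$, for some $i\in I$ and some
  variables $\vec u$ among $\vec x,z$. An atom true in $A$ is either a
  conjunct of $\phi_0$ or of the form $u=u$. Therefore
  $\phi_0\vdash_{\vec x,z}\phi_i[\vec y_i:=\vec u]$, and so
  $\phi_0\vdash_{\vec x,z}\chi$. As $z$ is not free in $\phi_0$ or
  $\chi$, existential elimination on the axiom $\exists z.\top$ gives
  $T,\phi_0\vdash_{\vec x}\chi$. This proves~\eqref{eq:claim}.

  Suppose that $T+\psi\vdash\phi$. The element $z$ witnesses both $T$
  and $\psi$ in $A$. So $\phi$ is true in $A$, and $T\vdash\phi$
  by~\eqref{eq:claim}.

  Suppose that $T+\neg\psi\vdash\phi$. Consider the two-node Kripke
  model with $A$ at the root and, above it, the same set with $P$ true
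  everywhere. No node forces any $\neg P(u)$, so the root forces
  $T+\neg\psi$ and hence $\phi$. Positive formulas are forced at the root
  exactly when they hold in $A$. So again $\phi$ is true in $A$,
  and~\eqref{eq:claim} applies.
\end{proof}

\section{Falsity in the generic model}\label{sec:generic}

Given a signature and a topos, let $\one$ be the structure whose carrier
is the terminal object and in which every predicate is true. Every atom
holds in $\one$, and every structure has a homomorphism to $\one$.

\begin{lemma}\label{lem:onepoint}
  Let $G$ in $\E$ be the generic model of a coherent theory, and assume
  that the structure $\one$ in $\E$ is also a model. Then $G$ satisfies
  $\neg\exists x.\neg\alpha(x)$ for every atom $\alpha(x)$.
\end{lemma}

\begin{proof}
  We apply Definition~\ref{def:generic} with $\F=\E$. By essential
  surjectivity there is $f:\E\to\E$ with $f^*G\cong\one$. By fullness,
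  the homomorphism $G\to\one\cong f^*G$ comes from a natural
  transformation $\eta:\id_\E\to f^*$.

  The subobject $V=\den{\neg\alpha}_G$ is disjoint from
  $\den{\alpha}_G$. Hence $f^*V$ is disjoint from $\den{\alpha}_{f^*G}$,
  which is the whole of $f^*G$. Thus $f^*V\cong0$. The morphism
  $\eta_V:V\to f^*V$ now shows that $V\cong0$, and this says that $G$
  satisfies $\neg\exists x.\neg\alpha(x)$.
\end{proof}

\begin{theorem}\label{thm:main}
  The coherent theory $T=\{\exists x.\top\}$, in the signature with one
  unary predicate $P$, is consistent. The sentence
  $\psi=\exists x.\neg P(x)$ and its negation are both $T$-redundant.
  The generic model of $T$ satisfies $\neg\psi$ and does not satisfy
  $\psi$.
\end{theorem}

\begin{proof}
  Redundancy is Lemma~\ref{lem:redundant}. In every topos $\one$ is a
  model of $T$, so the generic model satisfies $\neg\psi$ by
  Lemma~\ref{lem:onepoint}. The model $\one$ in sets shows that $T$ is
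  consistent. It also gives an inverse image functor from $\E$ to sets,
  so $0\not\cong1$ in $\E$, and the generic model cannot satisfy $\psi$
  as well.
\end{proof}

\begin{remark}\label{rem:classical}
  In a classical metatheory, the structure $A$ of
  Lemma~\ref{lem:redundant} is sound for classical derivations. Hence
  $\psi$ remains $T$-redundant if provability in Wraith's definition is
  taken to be classical. The example of \cite[Lemma~6.4]{BBC} depends on
  the intuitionistic reading: the redundant sentence that is false in
  the generic model there classically implies $\exists x.P(x)$, which
  the theory there does not prove.
\end{remark}

\section{An algebraic example}\label{sec:algebraic}

The last section of~\cite{BBC} asks whether redundant sentences are true
in the generic model when the theory is purely equational. Replacing
$P(x)$ by $x=c$ shows that they need not be.

\begin{theorem}\label{thm:algebraic}
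  Let $T_c$ be the theory of pointed sets, with one constant $c$ and no
  axioms. The sentence $\psi_c=\exists x.\neg(x=c)$ is $T_c$-redundant,
  and the generic model of $T_c$ satisfies $\neg\psi_c$.
\end{theorem}

\begin{proof}
  The second statement is Lemma~\ref{lem:onepoint} for the atom $x=c$.
  For the first, let $\phi$ be a consequence of $\psi_c$ of the
  form~\eqref{eq:normal}. Each conjunct of $\phi_0$ either has identical
  sides or equates a variable with $c$ or with another variable. Removing
  these conjuncts by substitution, we may assume that $\phi_0$ is empty.

  Let $z$ be a fresh variable, and let $A$ be the set of terms
  $\vec x,z,c$, pointed by $c$. The element $z$ witnesses $\psi_c$, so
  $\phi$ is true in $A$. Hence, for some $i\in I$ and some terms
  $\vec t$ in $A$, every conjunct of $\phi_i[\vec y_i:=\vec t\,]$ has
  identical sides. This gives $\vdash_{\vec x,z}\chi$, and substituting
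  $c$ for $z$ gives $\vdash_{\vec x}\chi$.
\end{proof}

\section{Concluding remarks}

The examples show where the two notions in Wraith's question part. To be
redundant, a sentence need only hold in enough models, and a fresh
element is free to stay outside $P$. In the generic model, an element
satisfies $\neg P$ only if it stays outside $P$ along every homomorphism,
and the homomorphism to $\one$ prevents this. The general soundness and
completeness theorems for the forcing models of~\cite{BBC} are of
independent interest; we have neither used nor reproved them.

\end{document}
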